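\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\FS}{\mathfrak S}
\newcommand{\cS}{\mathcal S}
\newcommand{\ot}{\otimes}
\newcommand{\M}[1]{M_{\langle #1\rangle}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Eleven cubes from a $4$-cycle]{Eleven cubes from a $4$-cycle: a short derivation of a symmetric rank $23$ decomposition of $3\times 3$ matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

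\begin{abstract}
Ballard, Ikenmeyer, Landsberg and Ryder found by numerical search a rank $23$ decomposition of $\M3$ that contains $11$ cubes and has symmetry group $\BZ_4\times\BZ_3$. We derive it in a page from the standard algorithm for $4\times4$ matrices, using one substitution and one inclusion-exclusion. In the same coordinates, finding its symmetry group reduces to finding the centralizer of a $4$-cycle in $\FS_4$. Their two other principal examples come from the same starting identity.
\end{abstract}
\maketitle

\section{Introduction}

Let $\M n=\sum_{i,j,k=1}^n E_{ij}\ot E_{jk}\ot E_{ki}$ be the matrix multiplication tensor, that is, the trilinear form $\tr(XYZ)$. A \emph{rank $r$ decomposition} of $\M n$ is a set of $r$ tensors $x\ot y\ot z$ with sum $\M n$. We call it \emph{cyclic} if rotating the three factors preserves this set.

The main result of Ballard, Ikenmeyer, Landsberg and Ryder \cite{BILR} is a cyclic rank $23$ decomposition of $\M3$ with $11$ cubes and a symmetry group of order exactly $12$. It was extracted from the output of numerical optimization. To confirm it directly one compares $729$ coefficients, or $63$ after using the symmetry. Its group is determined in \cite{BILR} by commutant calculations in four cases, and the cyclic members of its family by testing $27$ cube roots of a matrix.

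We prove all of this without a coefficient comparison or a matrix calculation. The result is stated in \S\ref{example} and the decomposition is derived in \S\ref{derivation}. We collect general facts on symmetry groups in \S\ref{general} and apply them in \S\ref{symmetries}. The only result on tensors that we quote is de Groote's description of the symmetry group of $\M n$, which \cite{BILR} also uses and which plays no role in \S\ref{derivation}. Appendix \ref{others}, not needed for the main theorem, treats the other two decompositions of \cite[\S2]{BILR}. We do not discuss the further examples in the appendix of that paper.

We know of no earlier derivation of the decomposition with $11$ cubes. The closest construction is the rank $n^3-n+1$ decomposition that Grochow and Moore \cite{GM} obtain from a simplex, which has $25$ terms for $n=3$. Lemma \ref{lift} extends it. Laderman's rank $23$ decomposition \cite{Lad}, which is in a different family, has been assembled from four copies of Strassen's by Sedoglavic \cite{Sed}, after similar work of S\'ykora \cite{Syk}. Ikenmeyer and Moosbauer \cite{IM} derive Strassen's decomposition by applying the flips of \cite{KM} to whole orbits, and ask which starting decompositions and groups give short proofs for $n\geq3$. Our substitution is such a flip, and \S\ref{derivation} offers an answer for $n=3$.

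\subsection*{Why pass to larger matrices?}
A linear map on $\BC^4/\BC\one$, where $\one=(1,1,1,1)^T$, lifts to a $4\times4$ matrix with a zero in any prescribed position of each column. The zeros remove more than half of the $64$ terms of the standard algorithm, at the price of one extra cube. The rows of the lift have equal sums, and this relation lets one merge some of the surviving terms. Padding matrices so as to control row sums, and gathering terms into products of sums, are devices familiar from Pan's trilinear aggregation \cite{Pan}.

\subsection*{Notation and conventions}
Let $e_1,\dots,e_{n+1}$ be the standard basis of $\BC^{n+1}$, with indices modulo $n+1$. Let $U\subset\BC^{n+1}$ be the hyperplane of vectors with coordinate sum zero, and let $v_j\in U^*$ be the $j$-th coordinate function, so $\sum_jv_j=0$. We identify $\End(U)$ with the $n\times n$ matrices using the basis $u_i=e_i-e_{i+1}$, $1\le i\le n$. For $u\in U$ and $v\in U^*$, the corresponding rank one matrix is $uv$, and $[u],[v]$ are the corresponding points of projective space. Finally,
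\[
[x,y,z]=x\ot y\ot z+y\ot z\ot x+z\ot x\ot y .
\]
This bracket is trilinear and is unchanged when its arguments are rotated.

\section{The example}\label{example}

Let $n=3$, and let $a\in GL(U)$ be induced by the $4$-cycle $e_j\mapsto e_{j+1}$. For $j\in\BZ_4$ put
\begin{equation}\label{prs}
p_j=(e_j-e_{j+1})v_j,\qquad r_j=(e_{j+2}-e_{j+1})v_j,\qquad s_j=(e_{j+3}-e_{j+1})v_j .
\end{equation}
The usual definitions of the symmetry group and the family of a decomposition are recalled in \S\ref{general}.

\begin{theorem}[{\cite[\S2.1, Propositions 5.1 and 5.2]{BILR}}]\label{main}\
\begin{enumerate}
\item[(i)] The following is a rank $23$ decomposition $\cS_{11}$, with $1+2+4+4=11$ cubes and $12$ further terms:
\begin{equation}\label{dec}
\begin{split}
\M3={}&-a^{\ot3}-\sum_{j=1}^2(a+r_j+r_{j+2})^{\ot3}+\sum_{j=1}^4p_j^{\ot3}+\sum_{j=1}^4(a+r_j)^{\ot3}\\
&+\sum_{j=1}^4[r_j,\ s_{j+1},\ s_{j+2}-r_{j+2}].
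\end{split}
\end{equation}
\item[(ii)] The symmetry group of $\cS_{11}$ is $\BZ_4\times\BZ_3$, generated by simultaneous conjugation by $a$ and by rotation of the factors.
\item[(iii)] The cyclic members of the family of $\cS_{11}$ are exactly the simultaneous conjugates of $\cS_{11}$ and of its transpose.
\end{enumerate}
\end{theorem}

\begin{remark}
This is the decomposition $\cS_{\BZ_4\times\BZ_3}$ of \cite{BILR}, term for term. In the basis $u_1,u_2,u_3$ one has $v_1=(1,0,0)$, $v_2=(-1,1,0)$, $v_3=(0,-1,1)$, $v_4=(0,0,-1)$. The orbit representatives printed there are built from
\[
a=\begin{pmatrix}0&0&-1\\1&0&-1\\0&1&-1\end{pmatrix},\quad
-(a+r_1+r_3)=\begin{pmatrix}0&1&0\\0&1&0\\0&0&0\end{pmatrix},\quad
p_1=E_{11},\quad
a+r_3=\begin{pmatrix}0&-1&0\\1&-1&0\\0&0&0\end{pmatrix},
\]
and $(s_4-r_4)\ot r_2\ot s_3=E_{23}\ot(E_{32}-E_{31})\ot(E_{22}-E_{23}+E_{32}-E_{33})$. The proof does not use these entries.
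\end{remark}

\section{Derivation of the decomposition}\label{derivation}

\subsection{Lifting to matrices of size $n+1$}
Let $f$ be any map from $\{1,\dots,n+1\}$ to itself. Let $F=\sum_je_{f(j)}v_j\in\End(U)$ be the restriction to $U$ of $e_j\mapsto e_{f(j)}$, and put $m_{ij}=(e_i-e_{f(j)})v_j$. Then $m_{f(j),j}=0$, and $\sum_jv_j=0$ gives
\begin{equation}\label{rowsum}
\sum_jm_{ij}=-F\qquad\text{for every }i.
\end{equation}

\begin{lemma}\label{lift}
$\displaystyle \M n=F^{\ot3}+\sum_{i,j,k=1}^{n+1}m_{ij}\ot m_{jk}\ot m_{ki}.$
\end{lemma}

\begin{proof}
The dual of $\End(U)$ is $\End(U^*)$, via $\langle uv,X\rangle=(Xv)(u)$. Here $\langle E_{ij},X\rangle=X_{ij}$, so $\M n$ takes the value $\tr(XYZ)$ on $(X,Y,Z)$.

Identify $U^*$ with $\BC^{n+1}/\BC\one$, a column $c$ representing $\sum_ic_iv_i$. For $X\in\End(U^*)$, let $\tilde X$ be the matrix of size $n+1$ with entries
\[
\tilde X_{ij}=\langle m_{ij},X\rangle=(Xv_j)(e_i-e_{f(j)}).
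\]
If $c$ represents $Xv_j$, then the $j$-th column of $\tilde X$ is $c-c_{f(j)}\one$, which also represents $Xv_j$. So $\tilde X$ induces $X$ on the quotient $U^*$. By \eqref{rowsum}, it acts on the line $\BC\one$ by the scalar $-\langle F,X\rangle$. Adding the traces on the quotient and on the line,
\[
\sum_{i,j,k}\tilde X_{ij}\tilde Y_{jk}\tilde Z_{ki}=\tr(\tilde X\tilde Y\tilde Z)=\tr(XYZ)-\langle F,X\rangle\langle F,Y\rangle\langle F,Z\rangle.\qedhere
\]
\end{proof}

When $f$ is the identity, only the terms with $i,j,k$ distinct survive, and one recovers, up to equivalence, the decomposition of \cite{GM}. We take $f$ to be a $4$-cycle.

\subsection{Proof of Theorem \ref{main}(i)}
Let $n=3$ and $f(j)=j+1$. Then $F=a$, and the array $(m_{ij})$ and the relation \eqref{rowsum} become
\begin{equation}\label{array}
(m_{ij})=\begin{pmatrix}p_1&s_2&r_3&0\\0&p_2&s_3&r_4\\r_1&0&p_3&s_4\\s_1&r_2&0&p_4\end{pmatrix},
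\qquad p_j+s_{j+1}+r_{j+2}=-a.
\end{equation}
The sum in Lemma \ref{lift} runs over closed walks with three steps on $\BZ_4$. A step of size $0,1,2,3$ arriving at $j$ contributes $p_j,s_j,r_j,0$ respectively. Up to rotation, the only triples of sizes in $\{0,1,2\}$ with sum divisible by $4$ are $(0,0,0)$, $(2,1,1)$ and $(2,0,2)$. Hence
\[
\M3=a^{\ot3}+\sum_jp_j^{\ot3}+\sum_j[r_j,s_{j+1},s_{j+2}]+\sum_j[r_j,p_j,r_{j+2}].
\]
In the last sum substitute $p_j=-s_{j+1}-(a+r_{j+2})$:
\begin{equation}\label{flipped}
\M3=a^{\ot3}+\sum_jp_j^{\ot3}+\sum_j[r_j,s_{j+1},s_{j+2}-r_{j+2}]-\sum_j[r_j,a+r_{j+2},r_{j+2}].
\end{equation}

Pair the indices $j$ and $j+2$ in the last sum, and write $r=r_j$, $r'=r_{j+2}$. The two brackets expand into the twelve words of length three in $a,r,r'$ that contain both $r$ and $r'$. By inclusion-exclusion,
\[
[r,a+r',r']+[r',a+r,r]=(a+r+r')^{\ot3}-(a+r)^{\ot3}-(a+r')^{\ot3}+a^{\ot3}.
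\]
Inserting this into \eqref{flipped} for $j=1,2$ gives \eqref{dec}, the coefficient of $a^{\ot3}$ being $1-2=-1$. \qed

\section{Symmetry groups of cyclic decompositions}\label{general}

Define $\pi(x\ot y\ot z)=y\ot z\ot x$ and $\tau(x\ot y\ot z)=x^T\ot z^T\ot y^T$, and let $(g_1,g_2,g_3)\in PGL(U)^{\times3}$ act by
\[
x\ot y\ot z\mapsto g_1xg_2^{-1}\ot g_2yg_3^{-1}\ot g_3zg_1^{-1}.
\]
By de Groote's theorem \cite{dG} (see also \cite{Bur}), the transformations of $\End(U)^{\ot3}$ that fix $\M n$ and come from changes of basis in the factors and permutations of the factors form the group
\[
G=PGL(U)^{\times3}\rtimes\langle\pi,\tau\rangle,\qquad\langle\pi,\tau\rangle\simeq\FS_3.
\]
The \emph{symmetry group} $\Gamma_\cS$ of a decomposition $\cS$ is its stabilizer in $G$, and its \emph{family} is its $G$-orbit. Its \emph{transpose} is $\tau\cS$, and its \emph{simultaneous conjugates} are the decompositions $(g,g,g)\cS$.

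Let $\cS$ be cyclic. As $uv$ runs over the first factors of terms of $\cS$ that have matrix rank one, the points $[u]$ form a multiset $\Col(\cS)$ in $\BP U$, and the points $[v]$ form a multiset $\Row(\cS)$ in $\BP U^*$. These are the weighted vertices of the incidence graph of \cite{BILR}.

\begin{lemma}\label{points}
Let $\cS$ be cyclic.
\begin{enumerate}
\item[(a)] If $(g_1,g_2,g_3)\in\Gamma_\cS$, then each $g_i$ preserves $\Col(\cS)$ and $\Row(\cS)$.
\item[(b)] If $\Gamma_\cS\not\subset PGL(U)^{\times3}\rtimes\langle\pi\rangle$, then some isomorphism $\BP U^*\to\BP U$ carries $\Row(\cS)$ to $\Col(\cS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All three factors give the same two multisets, and $g_i$ acts on the columns of one factor and on the rows of another. (b) After multiplying by a power of $\pi$ we have a symmetry $(g_1,g_2,g_3)\tau$. It acts on the first factor by $uv\mapsto(g_1v^T)(u^Tg_2^{-1})$, so $[v]\mapsto[g_1v^T]$ is the required map.
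\end{proof}

\begin{lemma}\label{sylow}
Let $\cS$ be cyclic, with $\Gamma_\cS$ finite of order not divisible by $9$. Then the cyclic members of its family are exactly the simultaneous conjugates of $\cS$ and of $\tau\cS$.
\end{lemma}

\begin{proof}
Conjugation by $\pi$ rotates the entries of $(g_1,g_2,g_3)$, so the normalizer of $\langle\pi\rangle$ in $G$ is $N=\{(g,g,g)\}\rtimes\langle\pi,\tau\rangle$. The decompositions in the statement form the orbit $N\cS$, and so are cyclic. Conversely, if $\gamma\cS$ is cyclic, then $\gamma^{-1}\langle\pi\rangle\gamma$ and $\langle\pi\rangle$ are Sylow $3$-subgroups of $\Gamma_\cS$. Thus $\gamma^{-1}\langle\pi\rangle\gamma=\delta\langle\pi\rangle\delta^{-1}$ for some $\delta\in\Gamma_\cS$. Then $\gamma\delta\in N$ and $\gamma\cS=\gamma\delta\cS$.
\end{proof}

\section{Symmetries of $\cS_{11}$}\label{symmetries}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
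Conjugation by $a$ raises every index in \eqref{prs} by one and commutes with $\pi$. So $\Gamma_{\cS_{11}}$ contains the stated $\BZ_4\times\BZ_3$.

For the converse we list the first factors in \eqref{dec}. Eighteen have rank one: the matrices $p_j,r_j,s_j$ of \eqref{prs}, the four matrices $s_j-r_j=(e_{j+3}-e_{j+2})v_j$, and, by \eqref{array}, the two matrices
\[
q_j:=-(a+r_j+r_{j+2})=p_j-r_j+s_{j+1}=(e_j-e_{j+2})(v_j+v_{j+1}).
\]
The four matrices $a+r_{j+2}=-q_j-r_j$ have rank two, and $a$ has rank three. So $\Row(\cS_{11})$ contains each $[v_j]$ four times and two other points once, while $\Col(\cS_{11})$ contains each of the six points $[e_i-e_j]$ three times. By Lemma \ref{points}(b), we need only consider symmetries of the form $(g_1,g_2,g_3)$.

By Lemma \ref{points}(a), each $g_i$ permutes $[v_1],\dots,[v_4]$. A projective transformation of the plane is determined by its effect on four points in general position. Hence each $g_i$ lies in the group $\FS_4\subset PGL(U)$ of coordinate permutations.

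The term $-a^{\ot3}$ is the only one involving a matrix of rank three, so it is fixed. Thus, in $\FS_4$,
\[
g_1ag_2^{-1}=g_2ag_3^{-1}=g_3ag_1^{-1}=a.
\]
Multiplying the three expressions shows that $g_1$ commutes with the $4$-cycle $a^3$, whose centralizer in $\FS_4$ is $\langle a\rangle$. So $g_1\in\langle a\rangle$, $g_2=a^{-1}g_1a=g_1$, and likewise $g_3=g_1$. This proves (ii), and (iii) follows from Lemma \ref{sylow}.
\end{proof}

\begin{remark}
Excluding transposes by multiplicities, and multiplying the three expressions for $a$, are steps taken from \cite{BILR}. The passage to $\FS_4$ replaces the commutant calculations there, and Lemma \ref{sylow} replaces the test of $27$ cube roots.
\end{remark}

\appendix

\section{The decompositions with five and two cubes}\label{others}

Other choices of $f$ in Lemma \ref{lift} lead to the remaining decompositions of \cite[\S2]{BILR}. We derive them and show that their groups have orders $24$ and $3$. Lemma \ref{sylow} then describes the cyclic members of both families, which recovers \cite[Propositions 5.3 and 5.6]{BILR}.

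\subsection{Five cubes}
The gluing below is that of \cite{Sed,Syk}, arranged so that it is cyclic. The group was first computed by Burichenko \cite{Bur}. For $i,j\in\{1,3\}$ put
\[
P_{ij}=E_{ij}+E_{2j},\qquad Q_{ij}=E_{ij}-E_{i2},\qquad R_{ij}=E_{i2}-E_{ij}-E_{2j}.
\]
For $n=2$ and $f(j)=j-1$, Lemma \ref{lift} is a form of Strassen's decomposition:
\begin{equation}\label{strassen}
\begin{split}
\M2&=F^{\ot3}+m_{11}^{\ot3}+m_{22}^{\ot3}+m_{33}^{\ot3}+[m_{13},m_{32},m_{21}]\\
&=R_{11}^{\ot3}+P_{11}^{\ot3}+Q_{11}^{\ot3}+E_{22}^{\ot3}+[E_{12},E_{22}+R_{11},E_{21}].
\end{split}
\end{equation}

Let $K=\{111,133,313,331\}$. For $ijk\in K$, the standard terms of $\M3$ indexed by $\{i,2\}\times\{j,2\}\times\{k,2\}$ form a copy of $\M2$. Together the four copies cover a triple containing one, two or three $2$'s exactly once, twice or four times, respectively. In $\{1,3\}^3$ they cover $K$, once. Apply \eqref{strassen} to each copy, add the four missing terms, and subtract the excess $3E_{22}^{\ot3}+\sum_{i=1,3}[E_{i2},E_{22},E_{2i}]$. The result is
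\begin{align*}
\M3={}&E_{22}^{\ot3}+\sum_{ijk\in\{1,3\}^3\setminus K}E_{ij}\ot E_{jk}\ot E_{ki}+\sum_{ijk\in K}\ \sum_{T\in\{P,Q,R\}}T_{ij}\ot T_{jk}\ot T_{ki}\\
&+[E_{12},E_{22}+R_{11}+R_{33},E_{21}]+[E_{32},E_{22}+R_{13}+R_{31},E_{23}].
\end{align*}
This is a cyclic decomposition $\cS_5$ with $1+4+12+6=23$ terms. Its conjugate by $\diag(1,1,-1)$ is the member of the Laderman family given in \cite[\S2.3]{BILR}.

\begin{proposition}
$\Gamma_{\cS_5}\simeq(\BZ_2\times\BZ_2)\rtimes\FS_3\simeq\FS_4$.
\end{proposition}

\begin{proof}
Transposition followed by conjugation by $\epsilon=\diag(1,-1,1)$ sends $P_{ij},Q_{ij},R_{ij},E_{i2}$ to $Q_{ji},P_{ji},R_{ji},-E_{2i}$. So $(\epsilon,\epsilon,\epsilon)\tau$ is a symmetry, and together with $\pi$ it generates a copy of $\FS_3$. It remains to find the symmetries $(g_1,g_2,g_3)$.

In $\Col(\cS_5)$ the points $[u_1],[u_3]$ have multiplicity five, $[u_2]$ has multiplicity three, and $[u_1+u_2],[u_3+u_2]$ have multiplicity two. Let $\rho$ exchange $u_1$ with $u_3$ and fix $u_2$. By Lemma \ref{points}(a), one of $g_i,\rho g_i$ is diagonal, and it is then scalar because it preserves the last pair of points. A triple in $\{1,\rho\}^3$ acts by exchanging $1$ and $3$ in some positions of the labels $ijk$. It preserves $\cS_5$ exactly when it preserves $K$, that is, when an even number of its entries equal $\rho$. These triples form a group $\BZ_2\times\BZ_2$, on which $\FS_3$ acts by permuting the entries.
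\end{proof}

\subsection{Two cubes}
Let $n=3$ and let $f$ send $1,2,3,4$ to $1,2,2,4$. Then $m_{11}=m_{22}=m_{23}=m_{44}=0$, and Lemma \ref{lift} reads
\[
\M3=F^{\ot3}+m_{33}^{\ot3}+[m_{12},m_{24},m_{41}]+A+B+[m_{24},m_{43},m_{32}]+[m_{34},m_{43},m_{33}],
\]
where, with $w=m_{13}+m_{14}$,
\begin{align*}
A&=[m_{13},m_{32},m_{21}]+[m_{14},m_{42},m_{21}]\\
&=[m_{14},m_{42}-m_{32},m_{21}]+[w,m_{32},m_{21}],\\
B&=[m_{13},m_{34},m_{41}]+[m_{13},m_{33},m_{31}]+[m_{14},m_{43},m_{31}]\\
&=[m_{13},m_{34},m_{41}-m_{31}]+[m_{13},m_{33}+m_{34}-m_{43},m_{31}]+[w,m_{43},m_{31}].
\end{align*}
Put $t=m_{34}-m_{24}$ and $d=m_{32}+m_{33}$. Comparing \eqref{rowsum} for $i=2$ and $i=3$ gives $m_{31}=m_{21}-t-d$. Therefore
\begin{align*}
[w,m_{32},m_{21}]+[w,m_{43},m_{31}]&=[w,m_{32}+m_{43},m_{21}-t]+[w,m_{32},t]-[w,m_{43},d],\\
[m_{24},m_{43},m_{32}]+[m_{34},m_{43},m_{33}]&=-[m_{43},m_{32},t]+[m_{34},m_{43},d].
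\end{align*}
When these two lines are added, the four brackets on the left become three on the right, and
\begin{align*}
\M3={}&F^{\ot3}+m_{33}^{\ot3}+[m_{12},m_{24},m_{41}]+[m_{14},m_{42}-m_{32},m_{21}]\\
&+[m_{13},m_{34},m_{41}-m_{31}]+[m_{13},m_{33}+m_{34}-m_{43},m_{31}]\\
&+[w,m_{32}+m_{43},m_{21}-t]+[w-m_{43},m_{32},t]+[m_{34}-w,m_{43},d].
\end{align*}
This cyclic decomposition $\cS_2$ has $2+21=23$ terms. In the basis $u_1,u_2,u_3$ it is the one in \cite[\S2.4]{BILR}.

\begin{proposition}[{\cite[Proposition 5.4]{BILR}}]
$\Gamma_{\cS_2}=\langle\pi\rangle$.
\end{proposition}

\begin{proof}
The matrices $F$, $w$, $m_{32}+m_{43}$, $m_{21}-t$ and $m_{34}-w$ have rank two. The other factors have rank one: they are single $m_{ij}$'s and
\begin{gather*}
m_{42}-m_{32}=(e_4-e_3)v_2,\qquad m_{41}-m_{31}=(e_4-e_3)v_1,\qquad t=(e_3-e_2)v_4,\\
m_{33}+m_{34}-m_{43}=(e_3-e_4)(v_3+v_4),\quad w-m_{43}=(e_1-e_4)(v_3+v_4),\quad d=(e_3-e_2)(v_2+v_3).
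\end{gather*}
Write $ij$ for $[e_i-e_j]$. The points $12,23,34,14,24,13$ have multiplicities $4,4,4,3,2,1$ in $\Col(\cS_2)$.

The last bracket consists of the only terms with exactly one factor of rank two, so every symmetry preserves it. Its column points are $24$ and $23$, of multiplicities two and four in $\Col(\cS_2)$. Its row point $[v_2+v_3]$ has multiplicity one in $\Row(\cS_2)$. The map constructed in the proof of Lemma \ref{points}(b) would send this row point to one of those two column points, which is impossible.

So we need only consider symmetries $(g_1,g_2,g_3)$. Each $g_i$ fixes $14$, $24$ and $13$ because of their multiplicities. It preserves $\{24,23\}$, so it also fixes $23$. These four points are in general position, and hence $g_i=1$.
\end{proof}

\end{document}
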